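\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}

\begin{document}

\title{Face Numbers of Simplicial Posets that are Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The face numbers of simplicial posets have been characterized for spheres, for balls, and for closed manifolds of odd dimension.
We consider compact manifolds with boundary in which every facet has an interior vertex.
A module built from the face ring yields new inequalities and a parity condition, and a sequence of folds produces decompositions of $S^j\times D^l$ that attain all of the inequalities at once.
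The result is a complete joint characterization of the face numbers and the homology of these posets in every odd dimension, and in every even dimension when the intersection form has even rank.
We also show that, without the hypothesis on facets, the Novik--Swartz conditions on a manifold and its boundary are not sufficient.
\end{abstract}

\section{Introduction}

A finite poset $P$ with a least element is \emph{simplicial} if each of its lower intervals is a Boolean lattice.
Such a poset is the face poset of a regular cell complex whose cells are simplices, and we use the letter $P$ for the complex as well.
Unlike the faces of a simplicial complex, these cells need not be determined by their vertices.
If $P$ has dimension $n$ and has $f_i$ faces of dimension $i$, with $f_{-1}=1$, its face numbers are encoded by the \emph{$h$-polynomial}
\[
h(P)=\sum_{i=0}^{n+1}h_i(P)\,t^i=\sum_{i=0}^{n+1}f_{i-1}\,t^i(1-t)^{n+1-i}.
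\]
The value at $t=1$ is the number of $n$-dimensional faces.

The basic problem is to decide which polynomials occur when the topology of $P$ is restricted.
Let $\Sph_d$ be the set of polynomials $\sum_{i=0}^d h_it^i$ with non-negative integer coefficients such that $h_0=1$, $h_i=h_{d-i}$ for all $i$, and $\sum h_i$ is even whenever some $h_i$ vanishes.
The following theorem is due to Stanley \cite{Stanley91} and Masuda \cite{Masuda}.

\begin{thm}\label{T:Spheres}
The $h$-polynomials of simplicial posets that are $(d-1)$-spheres are exactly the elements of $\Sph_d$.
Each of them is attained by a PL sphere.
\end{thm}

Kolins \cite{Kolins} solved the problem for balls of dimension at most six, and Murai \cite{MuraiBalls} solved it for all balls.
Novik and Swartz \cite{NS} proved that for any manifold the $h''$-numbers, which are the $h$-numbers corrected by Betti numbers, are non-negative.
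Murai \cite{MuraiMfd} used this to settle products of two spheres and closed manifolds of odd dimension.
Browder and Klee \cite{BK} showed that the Novik--Swartz inequalities characterize the much larger class of Buchsbaum posets.
They observed that these inequalities are not sharp for manifolds with boundary, and asked what the characterization is in that case.

We answer this question for manifolds with the \emph{interior vertex property}, meaning that no facet has all of its vertices on the boundary.
The property holds whenever the boundary is an induced subcomplex, and so for every barycentric subdivision.
It also holds when $h_1(\partial P)=0$, the case in which Kolins compared the $h$-vectors of a ball and its boundary.
For simplicial complexes that are balls, it is known to make $h(P)-h(\partial P)$ non-negative \cite{StanleyMon,Ath}.

Our answer, Theorem \ref{T:Main}, has the following form.
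Subtract from $h(P)$ an explicit polynomial that depends only on the homology of the pair $(P,\partial P)$.
What remains is uniquely a sum $a+b$ with $a_i=a_{n-i}$ and $b_i=b_{n+1-i}$.
The necessary and sufficient condition is
\[
a\in\Sph_n\qquad\text{and}\qquad 1+b+t^{n+1}\in\Sph_{n+1}.
\]
Thus the boundary and the interior behave like two independent spheres.
Necessity always holds.
For sufficiency in even dimensions other than four, we assume that the intersection form has even rank.

Section \ref{S:Boundary} defines $a$ and $b$ and shows that $a\in\Sph_n$.
Section \ref{S:Ineq} proves that $b$ is non-negative, and Section \ref{S:Parity} proves its parity condition.
Section \ref{S:Constr} contains the constructions, which adapt Murai's cancellation method to manifolds with boundary.
Section \ref{S:Summary} states the characterization.
We do not characterize the posets that lack the interior vertex property; in that section we show that they are subject to a further kind of obstruction.

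\section{Notation and Background}\label{S:Background}

Fix $n\ge2$, and let $\F$ be $\Q$ or $\Z/2$.
All homology has coefficients in $\F$.
By a \emph{manifold with boundary} we mean a simplicial poset whose underlying space is a compact, connected, $\F$-orientable topological $n$-manifold with non-empty boundary.
When $\F=\Z/2$ orientability is automatic.
A \emph{ridge} is a face of dimension $n-1$.

\subsection{Homology}

For $1\le j\le n-1$ let $\beta_j=\dim H_j(P)$, let $c_j$ be the rank of $H_j(\partial P)\to H_j(P)$, and let $e_j=\beta_j-c_j$.
We call $(c,e)$ the \emph{homology type} of $P$.
Lefschetz duality and the exact sequence of the pair give
\begin{equation}\label{E:Duality}
e_j=e_{n-j},\qquad \dim\tilde H_j(\partial P)=c_j+c_{n-1-j}\quad(0\le j\le n-2),
\end{equation}
where $c_0=0$.
If $n$ is even, $e_{n/2}$ is the rank of the intersection form.

\subsection{Correction Terms}

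We use the polynomials
\[
u_j=\sum_{i=j+1}^{n+1}(-1)^{i-j-1}\binom{n+1}{i}t^i,\qquad
v_j=\sum_{i=j+1}^{n}(-1)^{i-j-1}\binom{n}{i}t^i,
\]
and $w_j=tv_{j-1}+v_{n-j}$.
For $1\le j\le n-1$, comparing coefficients gives
\begin{equation}\label{E:uv}
u_j=v_j+tv_{j-1},\qquad v_{j-1}+v_j=\binom nj t^j.
\end{equation}
For $0\le j\le n-1$ we have
\begin{equation}\label{E:vrev}
v_j(1)=\binom{n-1}{j},\qquad t^nv_j(1/t)=v_{n-1-j}+(-1)^{n-1-j}(1-t)^n.
\end{equation}
In this notation the $h''$-numbers of a connected $n$-manifold are the coefficients of $h(P)-\sum_{j=1}^{n-1}\beta_ju_j$.
In dimension $n-1$ the $v_j$ replace the $u_j$.

\subsection{Closed Manifolds}

We need two results from \cite[Theorems 2.4 and 1.2]{MuraiMfd}.
The first rests on the work of Novik and Swartz.

\begin{thm}\label{T:Closed}
The $h''$-polynomial of a closed, connected, $\F$-orientable simplicial poset manifold of dimension $d-1$ belongs to $\Sph_d$.
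For $j,l\ge1$ there is a PL decomposition of $S^j\times S^l$ with $h''$-polynomial $1+t^{j+l+1}$.
\end{thm}

\subsection{The Face Ring}

Let $K$ be an infinite field containing $\F$, and let $R$ be the face ring of $P$ over $K$ \cite{Stanley91}.
An element of $R$ can be described as a choice, for each face, of a polynomial in the vertices of that face, compatible under restriction to smaller faces \cite{MP}.
The ring $R$ is a finite module over the polynomial ring on the vertices $x_v$, and its Hilbert series is $h(P)/(1-t)^{n+1}$.
A list of $n+1$ linear forms is a system of parameters exactly when its restriction to each facet is linearly independent \cite{Masuda,MR}.

Let $\omega\subset R$ be the ideal of elements that vanish on $\partial P$, so that $R/\omega$ is the face ring of $\partial P$.
If $v$ is an interior vertex then $x_v\in\omega$.
Write $\m$ for the ideal generated by the $x_v$.

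\begin{lemma}\label{L:Hochster}
Let $P$ be a manifold with boundary and let $i\le n$.
Then $H^i_\m(R)\cong\tilde H^{i-1}(P;K)$ and $H^i_\m(\omega)\cong H^{i-1}(P,\partial P;K)$, and both modules are concentrated in degree zero.
\end{lemma}

\begin{proof}
This is Hochster's formula; see \cite{Duval} for simplicial posets.
In the fine grading, the part of the \v Cech complex of degree zero gives the stated groups.
The remaining cohomology is a sum of groups $H_c^{i-1}(U;K)$ for $R$, and of groups $H^{i-1}_c(U\setminus\partial P;K)$ for $\omega$, where $U$ is the open star of a non-empty face.
The first is a local cohomology group of the manifold at a point.
The second is the compactly supported cohomology of a contractible $n$-manifold without boundary.
Both vanish when $i-1<n$.
\end{proof}

\section{The Contribution of the Boundary}\label{S:Boundary}

For a manifold with boundary $P$ define
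\begin{equation}\label{E:ab}
a=h(\partial P)-\sum_{j=1}^{n-1}c_j(v_j+v_{n-1-j}),\qquad
b=h(P)-h(\partial P)-\sum_{j=1}^{n-1}\beta_jw_j.
\end{equation}
By (\ref{E:uv}) we have $v_j+v_{n-1-j}+w_j=u_j+\binom njt^{n-j}$.
The symmetry of the $e_j$ gives $\sum e_jw_j=\sum e_ju_j$.
Therefore
\begin{equation}\label{E:Split}
h(P)=a+b+\sum_{j=1}^{n-1}\binom nj c_j\,t^{n-j}+\sum_{j=1}^{n-1}\beta_ju_j.
\end{equation}

\begin{prop}\label{P:Boundary}
For every manifold with boundary, $a\in\Sph_n$, $b_0=0$, and $b_i=b_{n+1-i}$ for all $i$.
\end{prop}

\begin{proof}
Let $Q_0,\dots,Q_r$ be the components of $\partial P$, so that $r=c_{n-1}$.
Since $(1-t)^n=1-v_0$, we have $h(\partial P)=\sum h(Q_i)+r(v_0-1)$.
Using (\ref{E:Duality}) and $v_{n-1}=t^n$, we find that
\[
a=\sum_{i=0}^r h''(Q_i)-r(1+t^n).
\]
Each $h''(Q_i)$ lies in $\Sph_n$ by Theorem \ref{T:Closed}.
A coefficient of $a$ can vanish only if it vanishes in every $h''(Q_i)$, so $a\in\Sph_n$.

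Next write $f^*(t)=t^{n+1}f(1/t)$ and $\tilde\chi=\sum_{j=1}^{n-1}(-1)^j\beta_j$.
Macdonald's relations \cite{Macdonald}, stated for simplicial posets in \cite[Section 3]{Kolins}, say that
\[
h(P)^*=h(P)-(1-t)h(\partial P)+(-1)^n\tilde\chi\,(1-t)^{n+1}.
\]
Applying $*$ to this identity and adding the two gives
\[
h(\partial P)^*=t\,h(\partial P)+(1-(-1)^n)\,\tilde\chi\, t(1-t)^n.
\]
Hence $f=h(P)-h(\partial P)$ satisfies $f^*-f=\tilde\chi\,((-1)^n-t)(1-t)^n$.
By (\ref{E:vrev}), $w_j^*-w_j=(-1)^j((-1)^n-t)(1-t)^n$.
It follows that $b^*=b$.
Finally, neither $f$ nor any $w_j$ has a constant term.
\end{proof}

\section{Inequalities Relating a Manifold and its Boundary}\label{S:Ineq}

In this section and the next, $P$ is a manifold with boundary that has the interior vertex property.
Let $\theta_0\in\omega$ be the sum of the interior vertices.
It is non-zero on every facet, so it is not a zero divisor in $R$.
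For the same reason, generic linear forms $\theta_1,\dots,\theta_n$ complete it to a system of parameters.
Define $M$ by the exact sequence
\begin{equation}\label{E:M}
0\longrightarrow R(-1)\xrightarrow{\ \theta_0\ }\omega\longrightarrow M\longrightarrow0.
\end{equation}
Embedding a ring in its canonical module in this way is a device of Stanley \cite{StanleyDom} for Cohen--Macaulay domains.
We combine it with a computation in the spirit of the socle theorem of \cite{NS}.

The module $M$ is killed by $\theta_0$, so $\overline M=M/(\theta_1,\dots,\theta_n)M$ has finite length.
The Hilbert series of $M$ is
\begin{equation}\label{E:HilbM}
\frac{h(P)-(1-t)h(\partial P)-t\,h(P)}{(1-t)^{n+1}}=\frac{h(P)-h(\partial P)}{(1-t)^n}.
\end{equation}
Recall that $H^n_\m(M)$ is the direct limit of the modules $M/(\theta_1^s,\dots,\theta_n^s)M$ under multiplication by $\theta_1\cdots\theta_n$.
Let $\lambda\colon\overline M\to H^n_\m(M)(-n)$ be the canonical map to this limit.

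\begin{thm}\label{T:Ineq}
For $1\le k\le n-1$ we have $b_k=\dim_K\lambda(\overline M_k)$.
Consequently all coefficients of $b$ are non-negative.
\end{thm}

\begin{proof}
By Lemma \ref{L:Hochster}, the maps $H^i_\m(R)(-1)\to H^i_\m(\omega)$ vanish for $i\le n$, because source and target lie in different degrees.
For $i<n$, the sequence (\ref{E:M}) therefore gives
\[
0\longrightarrow H^i_\m(\omega)\longrightarrow H^i_\m(M)\longrightarrow H^{i+1}_\m(R)(-1)\longrightarrow0.
\]
So $H^i_\m(M)$ lives in degrees zero and one.
Its part of degree zero is killed by $\m$.
That part has dimension $\beta_{n+1-i}$ for $i\ge2$ and vanishes for $i\le1$.
The part of degree one has dimension $\beta_i$ for $i\ge1$ and vanishes for $i=0$.

Tensor the Koszul complex of $\theta_1,\dots,\theta_n$ with the \v Cech complex of $M$.
The Koszul homology of $M$ has finite length, so the total complex computes it.
We obtain a spectral sequence of graded modules
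\[
E^1_{p,i}=H^i_\m(M)(-p)^{\binom np}\ \Longrightarrow\ H_{p-i}(\theta_1,\dots,\theta_n;M),\qquad 0\le p,i\le n,
\]
with differentials $d^r\colon E^r_{p,i}\to E^r_{p-r,\,i-r+1}$.
The edge map $\overline M\to E^1_{n,n}$ is $\pm\lambda$, and its image is $E^\infty_{n,n}$.

Suppose that $i<n$.
The source of $d^r$ lives in degrees $p$ and $p+1$, and its target lives in degrees $p-r$ and $p-r+1$.
The only map that could be non-zero is $d^1$ in degree $p$, and it vanishes because $\m$ kills $H^i_\m(M)_0$.
A differential that starts in the row $i=n$ ends in a term with $p-i<0$.
Hence every term with $i<n$ and $p\ge i$ survives unchanged.
The only other term with $p\ge i$ is $E_{n,n}$.

By (\ref{E:HilbM}), the graded Euler characteristic of the Koszul complex is $h(P)-h(\partial P)$.
A class of degree $\delta$ in $H^i_\m(M)$ with $i<n$ contributes
\[
t^\delta\sum_{p\ge i}(-1)^{p-i}\binom np t^p=t^\delta v_{i-1}.
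\]
Therefore
\[
h(P)-h(\partial P)=\sum_k\dim\lambda(\overline M_k)\,t^k+\sum_{j=1}^{n-1}\beta_j\,tv_{j-1}+\sum_{j=2}^{n-1}\beta_jv_{n-j}.
\]
The last two sums differ from $\sum\beta_jw_j$ only by $\beta_1v_{n-1}=\beta_1t^n$.
This proves the first statement.
The second follows because $b_n=b_1$ and $b_{n+1}=b_0=0$.
\end{proof}

By (\ref{E:Split}), the theorem says that for $1\le k\le n-1$,
\[
h''_k(P)\ \ge\ h''_k(\partial P)+\binom nk c_{n-k},
\]
where $h''_k(\partial P)$ is summed over the components of the boundary.
The Novik--Swartz inequality has zero on the right.

\section{A Parity Condition}\label{S:Parity}

Like the proofs of Masuda's theorem \cite{Masuda,MR}, our argument finds a set of vertices that carries an odd number of facets and shows that their product is non-zero.
Here the product must also split into two factors that both lie in $\omega$.

We use the integration map of equivariant cohomology; compare \cite{Brion,Masuda}.
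Let $T=K[\theta_0,\dots,\theta_n]$, and let $\mathbf p_v\in K^{n+1}$ be the vector of coefficients of $x_v$ in $\theta_0,\dots,\theta_n$.
For a facet $F$, restriction identifies $T$ with the polynomial ring on the vertices of $F$.
This gives a $T$-algebra map $\rho_F\colon R\to T$.
Orient $P$, and let $[F]$ be the determinant of the vectors $\mathbf p_v$ for $v\in F$, taken in a positively oriented order.
For $f\in\omega$ put
\[
I(f)=\sum_F\frac{\rho_F(f)}{[F]\prod_{v\in F}\rho_F(x_v)}.
\]

\begin{lemma}\label{L:Int}
The map $I$ is $T$-linear, lowers degrees by $n+1$, and takes values in $T$.
\end{lemma}

\begin{proof}
Only the last assertion needs proof.
The summand for $F$ has at most simple poles, along the $n+1$ distinct hyperplanes spanned by the ridges of $F$.
Let $G$ be the ridge opposite $v$.
If $G$ is on the boundary then $\rho_F(x_v)$ divides $\rho_F(f)$, and there is no pole.
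Otherwise $G$ lies in a second facet $F'$, opposite a vertex $v'$.
Cramer's rule and the choice of orientations give $[F]\rho_F(x_v)=-[F']\rho_{F'}(x_{v'})$.
The maps $\rho_F$ and $\rho_{F'}$ agree modulo this linear form, so the two poles cancel.
\end{proof}

\begin{thm}\label{T:Parity}
If $b_k=0$ for some $1\le k\le n$, then $\sum_i b_i$ is even.
\end{thm}

\begin{proof}
Suppose that $b(1)$ is odd.
Each $w_j(1)=2\binom{n-1}{j-1}$ is even.
So the number of facets and the number of boundary ridges have opposite parities.

Consider a ridge whose vertices are all on the boundary.
By the interior vertex property, every facet containing it has exactly one interior vertex.
Each facet with exactly one interior vertex arises from just one such ridge.
Boundary ridges lie in one facet and interior ridges lie in two.
Hence the number of facets with exactly one interior vertex has the parity of the number of boundary ridges.

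The number of facets with at least two interior vertices is therefore odd.
So some set $V$ with at least two interior vertices is the vertex set of an odd number of facets.
Then $I(\prod_{v\in V}x_v)$ is a sum of an odd number of terms $\pm1/\det(\mathbf p_v)_{v\in V}$.
In characteristic zero or two, it is a non-zero constant.

Let $1\le k\le n-1$.
Factor $\prod_{v\in V}x_v=yz$ so that $y$ has degree $k$ and each factor contains an interior vertex.
Then $y,z\in\omega$.
If $b_k=0$, Theorem \ref{T:Ineq} shows that $\lambda$ kills the class of $y$.
For some $s$ we then have
\[
(\theta_1\cdots\theta_n)^{s-1}y\in\theta_0R+(\theta_1^s,\dots,\theta_n^s)\,\omega.
\]
Multiply by $z$.
Since $zR\subset\omega$, we may apply $I$ to obtain
\[
(\theta_1\cdots\theta_n)^{s-1}I(yz)\in(\theta_0,\theta_1^s,\dots,\theta_n^s)\,T.
\]
This is impossible, because $I(yz)$ is a non-zero constant.
Thus $b_1,\dots,b_{n-1}$ are positive, and so is $b_n=b_1$.
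\end{proof}

\section{Constructions}\label{S:Constr}

All manifolds and homeomorphisms in this section are PL.
The facts we use about PL balls can be found in \cite[Chapter 3]{RS}.

\subsection{Folds}

Suppose that the vertices of an $n$-manifold $P$ are colored by $0,\dots,n$ so that each facet uses every color.
The \emph{$i$-neighbor} of a facet is the other facet, if there is one, on the ridge opposite its vertex of color $i$.

Let $A$ be a simplicial $(n-1)$-ball.
Suppose that $P$ has a subcomplex isomorphic to the suspension $B=(p*A)\cup(p'*A)$, and that one of the following holds.
\begin{enumerate}
\item[(F1)] The vertex $p$ is interior. In this case put $A_1=\partial A$.
\item[(F2)] $B\cap\partial P=(p*A_0)\cup(p'*A_0)$ for an $(n-2)$-ball $A_0\subset\partial A$.
In this case let $A_1$ be the closure of $\partial A\setminus A_0$.
\end{enumerate}
To \emph{fold} along $B$, delete the facets of $B$ and all faces that lie in no other facet, and then identify $p*A_1$ with $p'*A_1$.
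The identification preserves colors, so the result is a simplicial poset.

Surviving facets that were neighbors remain neighbors.
If two facets of $B$ differ only in $p$ and $p'$, and their $i$-neighbors lie outside $B$, then those two become $i$-neighbors of each other.
Boundary ridges of surviving facets remain on the boundary, and every boundary ridge of the result is the image of a boundary ridge of $P$.

\begin{lemma}\label{L:Fold}
A fold does not change the homeomorphism type of $P$.
\end{lemma}

\begin{proof}
Let $L$ be the link of $p$, and let $L_1$ be the closure of $L\setminus A$.
In case (F1), $L$ is a sphere.
In case (F2), $L$ is a ball whose boundary meets $A$ in the ball $A_0$.
Either way, $L_1$ is a ball and $L_1\cap A=A_1$.

Form the abstract $n$-balls $U=(p*L)\cup(p'*A)$ and $U'=p*L_1$.
Their boundaries contain $C=L_1\cup(p'*A_1)$ and $C'=L_1\cup(p*A_1)$ respectively.
These are the whole boundaries in case (F1), and they are $(n-1)$-balls in case (F2).
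So the evident isomorphism $C\to C'$ extends to a homeomorphism $U\to U'$.

The natural map $U\to P$ embeds $U\setminus C$ as an open subset.
Thus $P$ is obtained from the complement of this subset by attaching $U$ along $C$.
The folded complex is obtained from the same complement by attaching $U'$ along $C'$ by the same map.
\end{proof}

\subsection{A Small Decomposition of $S^j\times D^l$}

The next construction is modeled on Murai's decomposition of $S^j\times S^l$ \cite{MuraiMfd}, which cancels pairs of facets in a union of four staircase triangulations.
Each of our folds performs a whole batch of such cancellations, and this lets us control the boundary.

\begin{thm}\label{T:Block}
Let $j,l\ge1$ and $j+l=n$.
There is a simplicial poset homeomorphic to $S^j\times D^l$ that has the interior vertex property and has $2+2\binom nj$ facets.
For this poset $a=1+t^n$ and $b=0$.
\end{thm}

\begin{proof}
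Write $S^j$ as two simplices on the vertices $0,\dots,j$, glued along their boundaries.
Write $D^l$ as two simplices on $0,\dots,l$, glued along those of their facets that contain $l$.
Give each of the four products of simplices its staircase triangulation.

A facet of the resulting complex is a triple $(w,\varepsilon,\delta)$.
The signs $\varepsilon$ and $\delta$ select simplices of $S^j$ and $D^l$, and $w=w_1\cdots w_n$ is a word with $j$ letters $\E$ and $l$ letters $\N$.
The vertices of the facet are the points of the lattice path from $(0,0)$ to $(j,l)$ with steps $\E=(1,0)$ and $\N=(0,1)$.
Give $(x,y)$ the color $x+y$.

To find the $i$-neighbor of a facet, look at the letters $w_i$ and $w_{i+1}$; only one of them exists if $i=0$ or $i=n$.
If they differ, exchange them.
If only $\E$ occurs, change $\varepsilon$.
If only $\N$ occurs, change $\delta$, except that for $i=n$ the ridge is on the boundary.
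The vertices $(x,l)$ are interior.

We shall remove all but two of the facets with $\delta=+$.
From now on a lattice point means the corresponding vertex of those facets.
We make one fold for each pair $(r,q)$ with $1\le r\le j$ and $1\le q\le l$, in lexicographic order.
The fold $(r,q)$ merges $(r-1,q)$ with $(r,q-1)$.

\begin{claim}\label{C:Inv}
Let $1\le r\le j$.
Just before the fold $(r,1)$, the remaining facets with $\delta=+$ can be labeled $[w,\varepsilon]$, where $\varepsilon$ is a sign and $w=w_r\cdots w_n$ runs over the words with $j-r+1$ letters $\E$ and $l$ letters $\N$.
For $r\le i\le n$ the following hold.
\begin{enumerate}
\item The vertex of color $i$ is the image of the endpoint of the path $w_r\cdots w_i$ that starts at $(r-1,0)$.
\item If $i<n$ and $w_i\ne w_{i+1}$, the $i$-neighbor is obtained by exchanging these letters.
\item If $w_i=w_{i+1}=\E$, or if $i=n$ and $w_n=\E$, the $i$-neighbor is $[w,-\varepsilon]$.
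\item If $w_n=\N$, the ridge opposite color $n$ is on the boundary.
\end{enumerate}
\end{claim}

The claim is true for $r=1$.
Assuming it for $r$, we define the folds $(r,q)$ and then prove it for $r+1$.

Let $s=s_{r+1}\cdots s_n$ be a word with $j-r$ letters $\E$ and $l$ letters $\N$.
Let $m=m(s)$ be the length of its initial run of $\N$'s.
For $0\le q\le m$, insert an $\E$ after the first $q$ letters of $s$, and let $X_q^\varepsilon(s)$ be the facet with this word and sign $\varepsilon$.
Every labeled facet has exactly one name of this form.
Put $\varepsilon_q=(-1)^q$.
Let $B_q$ be generated by the facets
\[
X_{q-1}^{\varepsilon_q}(s)\quad\text{and}\quad X_q^{\varepsilon_q}(s),\qquad m(s)\ge q.
\]
Because the signs alternate, no facet lies in two of $B_1,\dots,B_l$.

\begin{claim}\label{C:Legal}
We may fold along $B_1,\dots,B_l$ in turn, with $p=(r-1,q)$ and $p'=(r,q-1)$ at step $q$.
\end{claim}

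\begin{proof}[Proof of Claim \ref{C:Legal}]
Let $\tau$ be a simplex with colors $0,\dots,r+q-2$.
Let $A$ be the join of $\tau$ with the staircase triangulation on $[r,j]\times[q,l]$.
This is an $(n-1)$-ball.
By part 2 of Claim \ref{C:Inv}, the facets of $B_q$ have all the adjacencies of the facets of $(p*A)\cup(p'*A)$.
Hence this suspension maps onto $B_q$, preserving colors.

No earlier fold has merged $p'$, or any point of $[r,j]\times[q,l]$, with another vertex.
By part 1 the map is injective on vertices.
Its domain is a simplicial complex, so it is an isomorphism.

If $q=l$, the vertex $p=(r-1,l)$ has not yet been merged.
It is therefore still interior, and (F1) holds.
If $q<l$, let $A_0$ be the join of $\tau$ with the staircase triangulation on $[r,j]\times[q,l-1]$.
This is an $(n-2)$-ball, and it lies in $\partial A$ because it misses the cone point $(j,l)$.
Its suspension lies on the boundary by part 4.
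Every other face of $B_q$ contains a vertex $(x,l)$ with $x\ge r$, and these vertices are still interior.
So (F2) holds.
\end{proof}

For each $s$, exactly two of the facets $X_q^\varepsilon(s)$ survive these folds.
We label them
\[
[s,+]=X_0^+(s),\qquad [s,-]=X_m^{-\varepsilon_m}(s).
\]

\begin{proof}[Proof of Claim \ref{C:Inv} for $r+1\le j$]
Part 1 holds because $(r-1,q)$ and $(r,q-1)$ have been merged for all $q$.
Since $s$ contains an $\E$, both of the old words end in the last letter of $s$.
This gives part 4.

For part 3, the letters in question come after the initial run of $\N$'s.
So $X_q^+(s)$ and $X_q^-(s)$ were $i$-neighbors for every $q\le m$.
In the sequence
\[
X_0^+,\ X_0^-,\ X_1^-,\ X_1^+,\ X_2^+,\ \dots,\ X_m^{\varepsilon_m},\ X_m^{-\varepsilon_m}
\]
consecutive terms are alternately $i$-neighbors and partners in a fold.
The folds therefore make the two ends $i$-neighbors.

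For part 2, let $s'$ be the word obtained by the exchange.
The facets $[s,+]$ and $[s',+]$ were already $i$-neighbors.
The same is true of $[s,-]$ and $[s',-]$ unless the exchange moves the first $\E$.
In that case we may assume that $m(s')=m+1$, so that $i=r+m+1$.
The old $i$-neighbor of $[s,-]$ was $X_m^{\varepsilon_{m+1}}(s')$.
Its partner in $B_{m+1}$ is $X_{m+1}^{\varepsilon_{m+1}}(s')$, whose word has $\E$ in positions $i$ and $i+1$.
The $i$-neighbor of that partner is $X_{m+1}^{-\varepsilon_{m+1}}(s')=[s',-]$.
So the fold along $B_{m+1}$ makes $[s,-]$ and $[s',-]$ into $i$-neighbors.
\end{proof}

When $r=j$ the only word $s$ is $\N^l$, and two facets with $\delta=+$ survive.
The $2\binom nj$ facets with $\delta=-$ all survive.
By Lemma \ref{L:Fold} the final complex is homeomorphic to $S^j\times D^l$.
Each of its facets contains $(j,l)$, which is never merged and so remains interior.

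This manifold has $c_j=1$, and all other entries of its homology type vanish.
Setting $t=1$ in (\ref{E:ab}) shows that it has $a(1)+b(1)+2\binom nj$ facets.
Hence $a(1)+b(1)=2$.
Proposition \ref{P:Boundary} and Theorem \ref{T:Ineq} now force $a=1+t^n$ and $b=0$.
\end{proof}

\subsection{Connected Sums}

\begin{lemma}\label{L:Sums}
Let $P$ and $P'$ be PL $n$-manifolds with boundary that have the interior vertex property, and let $Q$ be a closed connected PL $n$-manifold.
There are a boundary connected sum $P\natural P'$ and a connected sum $P\#Q$ with the interior vertex property such that
\[
h(P\natural P')=h(P)+h(P')-1-t^n,\qquad h(P\#Q)=h(P)+h(Q)-1-t^{n+1}.
\]
\end{lemma}

\begin{proof}
Choose a boundary ridge $G$ of $P$.
The facet containing it is $v*G$ with $v$ interior, so this facet meets the boundary exactly in $G$.
Deleting the two open cells $G$ and $v*G$ preserves the homeomorphism type and subtracts $t^n$ from $h(P)$.
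Do the same in $P'$, and identify the two exposed discs $v*\partial G$ and $v'*\partial G'$.
The faces of this disc contribute $1-t^n$ to the $h$-polynomial of each side, which gives the first formula.
The vertex $v=v'$ is interior again, so the interior vertex property is retained.

For the second sum, delete one open facet from each of $P$ and $Q$ and identify their boundaries.
The formula follows by counting faces.
A facet that comes from $Q$ either has a vertex outside $P$, which is interior, or has the same vertices as the deleted facet of $P$.
\end{proof}

\section{The Characterization and its Limits}\label{S:Summary}

\begin{thm}\label{T:Main}
Let $c_1,\dots,c_{n-1}$ and $e_1,\dots,e_{n-1}$ be non-negative integers with $e_j=e_{n-j}$.
Assume that $n$ is odd, or $n=4$, or $e_{n/2}$ is even.
Given $h\in\Z[t]$ of degree at most $n+1$, put
\[
p=h-\sum_{j=1}^{n-1}(c_j+e_j)u_j-\sum_{j=1}^{n-1}\binom nj c_j\,t^{n-j},
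\qquad a_k=\sum_{i=0}^k(p_i-p_{n+1-i}).
\]
There is an $n$-manifold with boundary $P$ that has the interior vertex property, has homology type $(c,e)$, and satisfies $h(P)=h$ if and only if the following conditions hold.
\begin{enumerate}
\item $p_0=1$ and $p_{n+1}=0$.
\item $0\le a_k\le p_k$ for $1\le k\le n$.
\item If $a_k=0$ for some $1\le k\le n-1$, then $\sum_{i=0}^na_i$ is even.
\item If $a_k=p_k$ for some $1\le k\le n$, then $\sum_{i=0}^n(p_i-a_i)$ is even.
\end{enumerate}
The conditions are necessary without the assumption on $e_{n/2}$.
\end{thm}

\begin{proof}
The polynomials $a=\sum_{k=0}^na_kt^k$ and $b=p-a$ give the unique decomposition $p=a+b$ with $a_i=a_{n-i}$ and $b_i=b_{n+1-i}$.
The four conditions say precisely that $a\in\Sph_n$ and $1+b+t^{n+1}\in\Sph_{n+1}$.
By (\ref{E:Split}), necessity follows from Proposition \ref{P:Boundary} and Theorems \ref{T:Ineq} and \ref{T:Parity}.

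For sufficiency, use Theorem \ref{T:Spheres} to choose a PL $(n-1)$-sphere with $h$-polynomial $a$.
The cone over it has the interior vertex property and has $h$-polynomial $a$.
Now apply Lemma \ref{L:Sums} repeatedly.
\begin{itemize}
\item Take a connected sum with a PL $n$-sphere whose $h$-polynomial is $1+b+t^{n+1}$.
This adds $b$.
\item For each $j$, take boundary connected sums with $c_j$ copies of the poset in Theorem \ref{T:Block}.
By (\ref{E:Split}), each copy adds $u_j+\binom njt^{n-j}$.
\item For each $j<n/2$, take connected sums with $e_j$ copies of the decomposition of $S^j\times S^{n-j}$ in Theorem \ref{T:Closed}.
For $j=n/2$ use $\lfloor e_j/2\rfloor$ copies.
Each copy adds $u_j+u_{n-j}$.
\item If $n=4$ and $e_2$ is odd, take a connected sum with Gagliardi's decomposition of $\mathbb{CP}^2$ with eight facets \cite{Gagliardi}.
Since $u_2(1)=6$, its $h''$-polynomial is $1+t^5$, and it adds $u_2$.
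\end{itemize}
The result is orientable, has homology type $(c,e)$, and has $h$-polynomial $h$.
\end{proof}

Taking $\F=\Z/2$ and letting $(c,e)$ vary, we obtain all face vectors of simplicial posets with the interior vertex property that are connected odd-dimensional manifolds with boundary, orientable or not.
Taking $\F=\Q$ does the same for orientable manifolds of dimension $n\equiv2\pmod4$, whose intersection forms are skew-symmetric.

Some assumption on $e_{n/2}$ is needed.
Suppose that $\F=\Z/2$, $e_{n/2}=1$, and all other entries of $(c,e)$ vanish.
Coning off the boundary then gives a space with cohomology ring $\F[x]/(x^3)$.
By Adams' theorem \cite{Adams} this forces $n\in\{2,4,8,16\}$.
The general case of odd rank remains open, as it does for closed manifolds.

Without the interior vertex property, one might guess that apart from degenerate cases the only constraints are $h''(P)\ge0$ and $a\in\Sph_n$.
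The following proposition shows that there are others, even when every coefficient of $a$ is positive.

\begin{prop}\label{P:Obstruction}
Let $P$ be a manifold with boundary of dimension $n\ge6$.
If $h_2(P)=0$, then $H^1(\partial P)=0$.
\end{prop}

\begin{proof}
We begin with an argument from \cite[Section 5]{Kolins}.
Start with the vertices of one facet, and repeatedly choose a facet with exactly one new vertex.
Each new vertex has at least $n$ edges to earlier ones.
The equation $h_2(P)=0$ says that these edges and those of the first facet are the only edges.
So the graph of $P$ is simple.
Call the vertex sets of the chosen facets \emph{bags}.
Every clique lies in the bag that introduced its last vertex.
Join each bag after the first to an earlier bag containing its $n$ old vertices.
This makes the bags into a tree in which the bags containing any given clique form a non-empty subtree.

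Let $z$ be a $1$-cocycle on $\partial P$.
Call the vertex set of an $(n-2)$-face of $\partial P$ a \emph{panel}.
On each panel, $z$ is the coboundary of a function that is unique up to a constant.
For a bag $W$, let $U_W$ be the union of the panels it contains.
Any three of these panels share at least $(n+1)-6\ge1$ vertices.
The constants can therefore be chosen so that the functions glue to a function $\phi_W$ on $U_W$.

Let $v$ be a boundary vertex.
Any two panels containing $v$ are joined by a sequence of such panels in which consecutive terms lie in a facet of $\partial P$, and hence in a common bag.
So the subtrees belonging to these panels have connected union.
This has two consequences.
First, the bags $W$ with $v\in U_W$ form a subtree.
Second, if $v\in U_W\cap U_{W'}$ for adjacent bags $W$ and $W'$, then $v$ lies in a panel contained in $W\cap W'$.

Any two panels in $W\cap W'$ intersect, so $\phi_W-\phi_{W'}$ is constant on $U_W\cap U_{W'}$.
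Adjusting constants along the tree gives a single function on the vertices of $\partial P$ whose coboundary is $z$.
\end{proof}

For example, give $P$ the homology type of $S^{n-2}\times D^2$ with $n\ge6$, and consider $h=1+\binom n2t+u_{n-2}$.
The $h''$-polynomial would be $1+\binom n2t$, and by (\ref{E:Split}) the boundary would have
\[
a=(1+t+\dots+t^n)+\binom n2(t+t^{n-1})\in\Sph_n.
\]
But $h_2=0$ and $H^1(\partial P)\ne0$, so no such poset exists.
A characterization for all simplicial poset manifolds with boundary will have to account for obstructions of this kind.

\end{document}
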